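\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\probe}{\mathsf{probe}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\link}{\mathsf{link}}

\title{Complementing Nondeterministic Two-Way Finite Automata\\
by 1-Limited Automata with $\Ot(n^{5.5})$ States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over any fixed alphabet, every $n$-state two-way nondeterministic
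finite automaton has an equivalent self-verifying two-way automaton with common guess,
hence an equivalent self-verifying 1-limited automaton,
with two annotation symbols and $\Ot(n^{5.5})$ states.
The previous estimate, due to Guillon, Prigioniero, and Taheri, was $O(n^{17}\log n)$.
Independently of the alphabet, $\Ot(n^6)$ states suffice,
and $\Ot(n^5)$ suffice for all inputs beyond a polylogarithmic length.
For one-way source automata, we lower the bound from $O(n^7)$ to $O(n^5)$.
\end{abstract}

\section{Introduction}

A basic question about any nondeterministic model is how much larger a machine
must be in order to recognize the complement of a language.
For one-way nondeterministic finite automata (1NFAs) the increase is
exponential~\cite{SS78,Jir05}, whereas for two-way deterministic automata it is
linear~\cite{GMP07}.
The case of two-way nondeterministic automata (2NFAs) was open for a long time.
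A recent preprint~\cite{OAI26} gives an exponential lower bound for it,
over alphabets that depend on the number of states.

Guillon, Prigioniero, and Taheri~\cite{GPT26} showed that a small amount of writing
makes the cost polynomial.
Their target machine is a 2NFA \emph{with common guess} (2NFA+cg),
which labels each input cell with a guessed symbol and then works in read-only mode.
This is a special kind of \emph{1-limited automaton} (1-LA).
Their main theorem states that every $n$-state 2NFA has an equivalent self-verifying
2NFA+cg with two annotation symbols and polynomially many states.
They estimate the number of states as $O(n^{17}\log n)$,
obtain $O(n^7)$ when the source is one-way,
and ask for a cheaper construction, possibly with more annotation symbols.
We know of no later improvement.

\paragraph{Our results.}
We give cheaper constructions that still use only two annotation symbols;
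see Table~\ref{tab:costs}.
Here $\Ot(\cdot)$ hides a fixed power of $\log n$.
The main result, Theorem~\ref{thm:main}, is the bound
\[
  \Ot\bigl(\min\{\,n^{5.5}\log^2(2|\Sigma|),\ n^6\,\}\bigr)
\]
on the number of states for an $n$-state 2NFA over the alphabet $\Sigma$.
We do not prove these exponents optimal.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{source} & \textbf{bound in \cite{GPT26}} & \textbf{new bound}\\
\hline
1NFA, any alphabet & $O(n^7)$ & $O(n^5)$, Theorem~\ref{thm:1nfa}\\
2NFA, fixed alphabet & $O(n^{17}\log n)$ & $\Ot(n^{5.5})$, Theorem~\ref{thm:main}\\
2NFA, any alphabet & $O(n^{17}\log n)$ & $\Ot(n^{6})$, Theorem~\ref{thm:main}\\
\quad on inputs of length $\geq\lceil\log n\rceil^5$ & $O(n^{17}\log n)$ &
  $\Ot(n^{5})$, Proposition~\ref{prop:long}\\
\hline
\end{tabular}
\caption{States of a self-verifying 2NFA+cg with two annotation symbols.}
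\label{tab:costs}
\end{table}

Like~\cite{GPT26}, we rely on the inductive counting of Immerman~\cite{Imm88} and
Szelepcs\'enyi~\cite{Sze88}, and on the idea, used in~\cite{GP19,GPT26},
of spreading information about the source machine over the annotation of a block of cells.
The savings come mainly from two new counting procedures.
The first performs inductive counting with a single counter,
where the usual method keeps three (Lemma~\ref{lem:counter}).
The second verifies the size of a product of two relations in a single pass
over all triples, with a counter whose range is almost linear (Lemma~\ref{lem:product}).

Several other ingredients are borrowed.
Certifying rejection by a closed set of configurations is due to Vardi~\cite{Var89}.
Cutting long paths at sampled vertices is the technique of
Ullman and Yannakakis~\cite{UY91}; see~\cite{Zwi02} for its use at several scales.
Nisan and Ta-Shma~\cite{NT95} also bound a quantity from above by counting
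complementary objects that have witnesses.
Short inputs offer little room for writing and need a separate treatment,
a difficulty that also arises in~\cite{GPPP21}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the models and our way of counting states.
Section~\ref{sec:1nfa} introduces the one-counter procedure and applies it to 1NFAs.
Section~\ref{sec:2nfa} treats 2NFAs, first on short inputs and then on long ones.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]=\{0,\dots,k-1\}$, and $\log$ is the logarithm in base $2$.
The constants and exponents hidden by $O(\cdot)$ and $\Ot(\cdot)$ are absolute;
in particular, they do not depend on the input alphabet.
Relations are composed from left to right:
$RS$ is the set of pairs $(s,v)$ with $(s,u)\in R$ and $(u,v)\in S$ for some $u$.
The identity relation is $\Id$, and $R^*$ is the reflexive and transitive closure of $R$.

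\begin{definition}
A \emph{2NFA} is a tuple $\A=(Q,\Sigma,\delta,q_0,q_f)$ with transition function
$\delta\colon Q\times(\Sigma\cup\{\vdash,\dashv\})\to2^{Q\times\{-1,+1\}}$.
On an input $w$ of length $\ell$, its tape holds ${\vdash}w{\dashv}$
in positions $0,\dots,\ell+1$, and the head stays within these positions.
A \emph{configuration} is a pair made of a state and a position.
The word $w$ belongs to $\Lang(\A)$ if some path of transitions leads from the
\emph{initial} configuration $(q_0,1)$ to the \emph{accepting} configuration $(q_f,\ell+1)$.
\end{definition}

A \emph{1NFA} is given, as usual, by a function $\delta\colon Q\times\Sigma\to2^Q$,
an initial state $q_0$, and a set $F$ of final states.
For source automata we take $Q=[n]$ with $n\geq2$.

\paragraph{Common guess.}
A \emph{2NFA+cg} over $\Sigma$ with \emph{annotation alphabet} $\Gamma$
is given by a 2NFA over $\Sigma\times\Gamma$.
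It accepts $w$ if this 2NFA accepts some word whose first track is $w$.
The second track is the \emph{annotation}.
Throughout the paper $\Gamma=\{0,1\}$.
A \emph{1-LA} is a 2NFA that may rewrite each input cell when it first visits it.
It can write the annotation in an initial sweep,
so it simulates a 2NFA+cg with $O(1)$ additional states.

\paragraph{Self-verifying.}
A machine with an accepting and a rejecting state is a \emph{self-verifying}
equivalent of $\A$ if it can reach the former exactly on the words of $\Lang(\A)$,
and the latter exactly on the other words.
Suppose that an $m$-state 2NFA+cg recognizes the complement of $\Lang(\A)$.
An initial choice between this machine and $\A$ then gives a self-verifying 2NFA+cg
with $m+n+O(1)$ states.
It is therefore enough to construct machines for the complement.

\paragraph{Routines and their cost.}
We describe automata by programs whose variables have finite ranges.
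A computation aborts if a variable would leave its range.
Any fixed function of the variables and the scanned symbol can be evaluated in one step.
Steps that do not move the head can be eliminated at the price of a constant factor.

A \emph{routine} is a piece of program that starts with the head on a designated cell,
called \emph{home}.
It may read the variables of its caller but does not change them.
A run is \emph{successful} if it returns to the caller, which it does with the head at home.
Other runs abort or loop.
The \emph{cost} of a routine is the number of states it needs for one valuation of the
caller's variables.
Thus costs add when routines are run one after the other,
and a cost is multiplied by the range of each variable that is kept during the call.

Let $g$ be a bit determined by the annotated tape and the caller's variables.
A \emph{witness} for $g$ is a routine that has a successful run if and only if $g=1$.
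The instruction $\probe(g)$ nondeterministically either returns $0$,
or runs the witness and returns $1$.
So \emph{a probe never returns more than $g$, and it can always return $g$}.
A run is \emph{faithful} if all its probes return the true values.

\section{Complementing 1NFAs with $O(n^5)$ states}
\label{sec:1nfa}

Inductive counting normally keeps the size of a set,
the number of its elements found so far, and the size of the next set.
We merge these into one counter $c$, which is always an upper bound on the size of a set $X$.
To assert that $X$ avoids a set $K$, we double $c$ and then subtract one
for each witnessed element of $X\setminus K$.
If $c=|X|$ and the assertion is true, this can restore $c$.
If the assertion is false, it leaves a surplus.
We state the method for monotone circuits, so that it can be reused in Section~\ref{sec:2nfa}.

\begin{definition}
A \emph{circuit of length $T$ and span $M$} is a sequence of bits $g_1,\dots,g_T$,
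called \emph{gates}.
Each gate is the constant $1$, or the disjunction of a possibly empty set of gates,
or the conjunction of two distinct gates.
The inputs of a gate are among the $M$ gates preceding it.
We put $g_t=0$ for $t\leq0$.

The numbers $T$ and $M$ are fixed, but the types and inputs of the gates
may depend on the annotated tape.
The circuit has \emph{access cost} $W$ if the following routines exist with cost at most $W$:
deterministic routines that, given $t$ and $u$, find the type of $g_t$ and decide whether
$g_{t-u}$ is one of its inputs;
and a witness for $g_t$, given $t<T$.
\end{definition}

\begin{lemma}
\label{lem:counter}
For a circuit of length $T$, span $M$, and access cost $W$,
there is a routine of cost $O(TM^2W)$ that has a successful run if and only if $g_T=0$.
\end{lemma}

\begin{proof}
The routine uses a counter $c$ with range $\{0,\dots,2M\}$.
\begin{tabbing}
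\qquad\=\qquad\=\qquad\=\qquad\=\kill
\>$c\gets0$\\
\>\textbf{for} $t\gets1$ \textbf{to} $T$ \textbf{do}\\
\>\>choose one of the following two branches:\\
\>\>\>(a)\>$c\gets c+1$\\
\>\>\>(b)\>\textbf{if} $g_t$ is the constant $1$ \textbf{then abort}\\
\>\>\>\>let $K$ be the set of indices of all inputs of $g_t$ if $g_t$ is a disjunction,\\
\>\>\>\>\qquad and of one guessed input if $g_t$ is a conjunction\\
\>\>\>\>$c\gets2c$\\
\>\>\>\>\textbf{for} $u\gets1$ \textbf{to} $M$ \textbf{do}
        \textbf{if} $t-u\notin K$ \textbf{then} $c\gets c-\probe(g_{t-u})$\\
\>\>$c\gets c-\probe(g_{t-M})$\\
\>\textbf{for} $u\gets1$ \textbf{to} $M-1$ \textbf{do} $c\gets c-\probe(g_{T-u})$\\
\>\textbf{if} $c\neq0$ \textbf{then abort}
\end{tabbing}
The set $K$ is not stored.
Membership in it is decided by the access routines,
together with a constant amount of memory that selects the first or second input
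of a conjunction.
Apart from this, only $t$, $u$, and $c$ are kept during a call, so the cost is $O(TM^2W)$.

Let $\sigma_t=g_{t-M}+\dots+g_{t-1}$.
We claim that $c\geq\sigma_t$ at the start of iteration $t$ in every run.
This is clear for $t=1$.
Assume it for $t$.
After branch~(a) we have $c\geq\sigma_t+1\geq\sigma_t+g_t$.
For branch~(b), let $k=\sum_{i\in K}g_i$.
The definition of $K$ gives $g_t\leq k$, so after the branch
\[
  c\geq2\sigma_t-(\sigma_t-k)=\sigma_t+k\geq\sigma_t+g_t .
\]
In both cases the iteration ends with $c\geq\sigma_t+g_t-g_{t-M}=\sigma_{t+1}$,
which proves the claim.
After the last loop we thus have $c\geq g_T$.
Hence a successful run implies $g_T=0$.

Conversely, assume $g_T=0$, and consider the following faithful run.
It takes branch~(a) when $g_t=1$ and branch~(b) when $g_t=0$,
selecting a false input in the case of a conjunction.
Then $k=0$ in every use of branch~(b), and all the above inequalities are equalities.
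The counter stays in its range and ends at $0$.
\end{proof}

Now let $\A$ be an $n$-state 1NFA.
We cut the input into \emph{full} blocks of $2n$ letters,
followed by a \emph{final} block of fewer than $2n$ letters, possibly empty.
The home of a block is its first cell, or the right endmarker if the block is empty.
The cells of a block are numbered from $0$.
Among the even-numbered cells, cell $0$ is annotated with $1$ and the others with $0$.
The simulating automaton checks this pattern in a first sweep, using $O(n)$ states.
From then on, knowing the parity of its position, it recognizes the homes.

In a full block, the annotation of cell $2q+1$ tells whether the state $q$ belongs to
the \emph{exit set} of the block.
The exit set of the final block is $Q\setminus F$.
The \emph{entry set} of the first block is $\{q_0\}$,
and that of any other block is the exit set of its predecessor.
A block with content $v$, entry set $Y$, and exit set $Z$ is \emph{valid} if
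$\delta(Y,v)\subseteq Z$.
If all blocks are valid, then by induction each exit set contains all states reachable
at the end of its block, so $\A$ rejects.
If $\A$ rejects, then annotating the full blocks with the sets of reachable states
makes all blocks valid.

It remains to check the validity of one block.
For $0\leq i\leq2n$, let $v_i$ be the prefix of $v$ of length $\min(i,|v|)$.
We use a gate $g_{i,q}$ for the statement $q\in\delta(Y,v_i)$,
and order the gates lexicographically.
\begin{itemize}
\item The gate $g_{0,q}$ is the constant $1$ if $q\in Y$, and the empty disjunction otherwise.
\item For $1\leq i\leq|v|$, the gate $g_{i,q}$ is the disjunction of the gates $g_{i-1,q'}$
  such that the $i$-th letter of $v$ can lead from $q'$ to $q$.
\item For $i>|v|$, the gate $g_{i,q}$ is a \emph{copy} of $g_{i-1,q}$,
  that is, a disjunction with this single input.
\item A last gate is the disjunction of the gates $g_{2n,q}$ with $q\notin Z$.
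\end{itemize}
This circuit has length $O(n^2)$ and span $2n$,
and its last gate is $0$ exactly when the block is valid.

Its access cost is $O(n)$.
Types and inputs are found by counting $O(n)$ cells away from home,
reading a letter, an annotation bit, or an endmarker, and returning.
The witness for $g_{i,q}$ uses one variable $z$ of range $O(n)$ for three successive purposes.
First, $z$ counts the moves to the last letter of $v_i$.
Then $z$ is set to $q$, and $\A$ is simulated backwards on $v_i$,
each letter replacing $z$ by a guessed predecessor.
No position needs to be stored in this phase, because home is recognizable.
Finally, the routine checks that $z\in Y$.
In the first block this means $z=q_0$.
Otherwise, it replaces $z$ by the distance to the relevant bit of the previous block,
counts this distance down while moving left, reads the bit, and returns home.

By Lemma~\ref{lem:counter}, one routine of cost $O(n^2\cdot n^2\cdot n)$ verifies validity.
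Running it on each block in turn recognizes the complement of $\Lang(\A)$.
We have proved the following.

\begin{theorem}
\label{thm:1nfa}
For every $n$-state 1NFA there is an equivalent self-verifying 2NFA+cg
with two annotation symbols and $O(n^5)$ states.
\end{theorem}

Every $n$-state 1-LA has an equivalent 1NFA with at most $n2^{n^2}$
states~\cite[Theorem~2]{PP14}.
The bound $O(n^72^{7n^2})$ that~\cite{GPT26} derives from this fact improves accordingly.

\begin{corollary}
For every $n$-state 1-LA there is an equivalent self-verifying 1-LA
with $O(n^52^{5n^2})$ states.
\end{corollary}

\section{Complementing 2NFAs with $\Ot(n^{5.5})$ states}
\label{sec:2nfa}

Let $\A$ be an $n$-state 2NFA over $\Sigma$.
At the price of one more state, we assume that its initial configuration is $(q_0,0)$.
We also assume that $n$ exceeds a suitable absolute constant.
Smaller automata can be made one-way deterministic, and then complemented, with $O(1)$ states.
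We put
\[
  L=\lceil\log n\rceil\qquad\text{and}\qquad b=L^5 .
\]
An input is \emph{short} if its length is less than $b$, and \emph{long} otherwise.
Section~\ref{sec:short} deals with short inputs, without using the annotation.
On long inputs, the annotation will hold the sizes of certain relations.
Section~\ref{sec:sizes} shows how to verify such sizes,
and Section~\ref{sec:long} builds the automaton.

\subsection{Short inputs}
\label{sec:short}

Fix a length $\ell<b$, and let $N=n(\ell+2)=\Ot(n)$ be the number of configurations.
Let $a_0,\dots,a_{h-1}$ be distinct configurations, called \emph{hubs},
where $a_0$ is initial and $a_1$ is accepting.
For $D\geq1$, we call the hubs \emph{$D$-dense} if every accepted word of length $\ell$
has an accepting path that can be cut at hubs into pieces of at most $D$ transitions.

\begin{lemma}
\label{lem:hubs}
If there are $h$ hubs that are $D$-dense, then some 2NFA with
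$O\bigl(hD^2N(N+h^2)^3\bigr)$ states accepts a word of length $\ell$
if and only if $\A$ rejects it.
\end{lemma}

\begin{proof}
For $i,j\in[h]$, $0\leq d\leq D$, $0\leq k\leq h$, and a configuration $v$,
we consider two kinds of bits.
\begin{itemize}
\item The bit $\near(i,d,v)$ says that some path of at most $d$ transitions
  leads from $a_i$ to $v$.
\item The bit $\link(k,i,j)$ says that some path from $a_i$ to $a_j$ can be cut into pieces
  of at most $D$ transitions, with all cuts at hubs among $a_0,\dots,a_{k-1}$.
\end{itemize}
By density, $\A$ accepts exactly when $\link(h,0,1)=1$.
The bits $\near(i,0,v)$ are constants.
The bit $\near(i,d+1,v)$ is the disjunction of $\near(i,d,v)$ and of the bits
$\near(i,d,v')$ for the predecessors $v'$ of $v$.
Moreover, $\link(0,i,j)=\near(i,D,a_j)$ and, as in Warshall's algorithm~\cite{War62},
\[
  \link(k+1,i,j)=\link(k,i,j)\vee\bigl(\link(k,i,k)\wedge\link(k,k,j)\bigr).
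\]

We arrange these bits in layers, each taking its inputs from the previous one.
First, there is one layer for each pair $(i,d)$, in lexicographic order.
It holds the bits $\near(i,d,\cdot)$ and copies of the bits $\link(0,i',\cdot)$ for $i'<i$.
Next comes a layer holding all bits $\link(0,\cdot,\cdot)$.
Then there are two layers for each $k\in[h]$.
One holds the conjunctions displayed above, together with copies of $\link(k,\cdot,\cdot)$,
and the other holds $\link(k+1,\cdot,\cdot)$.
A conjunction of a gate with itself is treated as a copy.
The last gate is a copy of $\link(h,0,1)$.
There are $O(hD)$ layers of at most $N+2h^2$ gates each.
So the span is $M=O(N+h^2)$ and the length is $O(hDM)$.

The access cost is $O(ND)$.
Deciding whether one configuration is a predecessor of another takes a trip to one cell.
A bit $\near$ or $\link$ is witnessed by simulating $\A$ from $a_i$,
storing the current configuration and the number of transitions in the current piece.
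The list of hubs is built into the program.
A conjunction is witnessed by two such simulations in succession.
Lemma~\ref{lem:counter} now gives the bound $O(hDM\cdot M^2\cdot ND)$.
\end{proof}

\begin{proposition}
\label{prop:short}
The short words rejected by $\A$ are recognized by a 2NFA with
$\Ot\bigl(\min\{n^{5.5}\log^2(2|\Sigma|),\,n^6\}\bigr)$ states.
\end{proposition}

\begin{proof}
A first sweep finds the length $\ell$, and aborts if $\ell\geq b$.
Since $b=\Ot(1)$, it is enough to prove both bounds for each $\ell$ separately.

The two hubs $a_0,a_1$ are $N$-dense, because a shortest accepting path
repeats no configuration.
With them, Lemma~\ref{lem:hubs} gives $O(N^6)$ states.

For the other bound, let $D=\lfloor\sqrt N\ln(N|\Sigma|^\ell)\rfloor+1$,
and fix a shortest accepting path for each accepted word of length $\ell$.
These paths have at most $N|\Sigma|^\ell$ stretches of $D$ consecutive configurations.
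Draw $\lceil\sqrt N\rceil$ configurations uniformly and independently.
A given stretch is missed with probability at most $e^{-D/\sqrt N}<1/(N|\Sigma|^\ell)$.
Hence some outcome meets all stretches.
Adding $a_0$ and $a_1$, we get $O(\sqrt N)$ hubs that are $D$-dense.
Lemma~\ref{lem:hubs} then gives $O(N^{4.5}D^2)=\Ot(n^{5.5}\log^2(2|\Sigma|))$ states.
\end{proof}

\subsection{Verifying the sizes of relations}
\label{sec:sizes}

In this section, home is the first of $b$ consecutive cells,
whose annotation is called a \emph{record}.
The record is divided into \emph{fields}, each holding an integer of $O(L)$ bits.
A routine can add a fixed multiple of a field to a variable, bit by bit,
during one round trip.
Such a trip needs only an additional variable of range $O(b)$.

Throughout, $p$ denotes a prime with $5\leq p\leq n^2$, and we identify $[p]$ with $\F_p$.

\begin{definition}
A \emph{walker} for a relation $R\subseteq[p]^2$ is a routine with a variable $z$ of its own
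such that, started with $z=s$, it can return with $z=v$ if and only if $(s,v)\in R$.
The variable $z$ is included in its cost.

A routine \emph{counts} $R$ if it has some fields of its own, one of them designated,
with the following two properties.
If the routine has a successful run, then the designated field holds $|R|$.
Conversely, its fields can be filled so that it has a successful run.
\end{definition}

A walker need not remember its starting value.
Therefore, walkers of cost $W$ for $R$ and $S$ yield walkers of cost $O(W)$ for
$RS$, $R\cup S$, and $R^*$, and a walker of cost $O(kW)$ for $R^k$.
When the caller holds a pair $(s,v)$, a walker for $R$ also provides a witness for $(s,v)\in R$.

We call a relation \emph{counted} once a field has been verified to hold its size.
Successive counting routines receive fresh fields,
so their fields can be filled one routine after the other.

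\subsubsection{Unions and products}

The next lemma will keep a counter small.
Its proof is the classical dyadic argument of Rademacher and Menshov.
We put $\Delta=3p(1+\log p)=O(pL)$.

\begin{lemma}
\label{lem:balance}
Let $X\subseteq\F_p^k$ with $|X|\leq p^2$,
and let $\eta\colon\F_p^k\to\F_p$ be a uniformly random affine map.
With probability at least $7/8$, the map $\eta$ is \emph{balanced on $X$}, meaning that
\[
  \Bigl|\,\bigl|\{x\in X:\eta(x)<t\}\bigr|-\frac{t|X|}{p}\Bigr|\leq\Delta
  \qquad\text{for all }t\in\{0,\dots,p\}.
\]
\end{lemma}

\begin{proof}
Consider the dyadic intervals $J=\{i2^j,\dots,(i+1)2^j-1\}$ contained in $[p]$.
They have $\nu=1+\lfloor\log p\rfloor$ different lengths.
Let $e_J=|X\cap\eta^{-1}(J)|-|X||J|/p$.
The values $\eta(x)$ are uniform and pairwise independent,
so the expectation of $e_J^2$ is at most $|X||J|/p$.
Intervals of equal length are disjoint,
so the expectation of $\sum_Je_J^2$ is at most $\nu p^2$.
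By Markov's inequality, this sum is at most $8\nu p^2$ with probability at least $7/8$.
Each set $[t]$ is a disjoint union of at most $\nu$ dyadic intervals.
By the Cauchy--Schwarz inequality, its error is then at most
$\sqrt{\nu\cdot8\nu p^2}\leq\Delta$.
\end{proof}

\begin{lemma}
\label{lem:product}
Let $R,S\subseteq[p]^2$ be counted relations with walkers of cost at most $W$,
where $W\geq pb$.
Then $R\cup S$ and $RS$ can be counted at cost $O(p^4LW)$, using $O(1)$ fields.
\end{lemma}

\begin{proof}
\emph{Lower bounds.}
Suppose that membership in $X\subseteq[p]^2$ has a witness of cost $O(W)$.
To verify $|X|\geq m$, we load $m$ into a counter of range $O(p^2)$,
subtract a probe of membership for each of the $p^2$ pairs,
and require the result to be at most $0$.
This costs $O(p^4W)$.

\emph{The union.}
Let $m$ be the designated field.
We verify $|R\cup S|\geq m$ and $|R\cap S|\geq|R|+|S|-m$.
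Together, these say that $m=|R\cup S|$.

\emph{The product.}
Let again $m$ be the designated field.
We verify $|RS|\geq m$ as above, and turn the opposite inequality into a lower bound.
With a triple $(s,u,v)\in[p]^3$ we associate three bits:
\begin{itemize}
\item $x$ says that $(s,u)\in R$;
\item $y$ says that $(u,v)\in S$;
\item $e$ says that $(s,u')\in R$ and $(u',v)\in S$ for some $u'<u$.
\end{itemize}
All three have witnesses of cost $O(W)$.
For $e$, we set $z=s$, run the walker for $R$, check that $z<u$,
run the walker for $S$, and check that $z=v$.
Call the triple \emph{leading} if $x=y=1$ and $e=0$.
Each pair of $RS$ has exactly one least intermediate point,
so there are exactly $|RS|$ leading triples.
Define the \emph{score} of a triple as
\[
  f=(x\vee y)+(x\wedge y\wedge e)=x+y-xy(1-e).
\]
Summing over all triples gives $\sum f=p|R|+p|S|-|RS|$.
Consequently,
\begin{equation}
\label{eq:score}
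  |RS|\leq m\iff\sum f\geq\tau,\qquad\text{where }\tau=p|R|+p|S|-m .
\end{equation}
Each score is a sum of two bits that can be probed.
Adding up the probes directly would take a counter of range $O(p^3)$.
We avoid this by visiting the triples in an order in which the sum grows almost linearly,
and subtracting $\tau$ in instalments.

Three further fields hold $\tau_0,\tau_1\in[p]$ and $\tau_2\in[2p+1]$.
The routine checks, with a variable of range $O(p^3)$, that $\tau=\tau_2p^2+\tau_1p+\tau_0$.
Six more fields hold $\alpha_1,\dots,\alpha_6\in\F_p$,
and the routine checks that $\alpha_1$ and $\alpha_4$ are nonzero.
It also checks that all these fields lie in their ranges.
Working in $\F_p$, put
\[
  \eta_1(s,u)=\alpha_1s+\alpha_2u+\alpha_3,\qquad
  \eta_2(u,v)=\alpha_4v+\alpha_5u+\alpha_6,\qquad
  \eta_3(s,u,v)=\eta_2(u,v)-\eta_1(s,u).
\]
The map $(s,u,v)\mapsto(d,i,u)$ with $d=\eta_3(s,u,v)$ and $i=\eta_1(s,u)$
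is a bijection of $[p]^3$.
We visit the triples in the lexicographic order of $(d,i,u)$.
The triples sharing $d$ form a \emph{round}, and those sharing $(d,i)$ form a \emph{row}.

A counter $c$, restricted to $|c|\leq4\Delta+7p$, starts at $0$.
For each triple, the routine adds $\probe(x\vee y)+\probe(x\wedge y\wedge e)$ to it.
It subtracts $\tau_2$ after each row, $\tau_1$ after each round, and $\tau_0$ at the very end.
It succeeds if the final value is $0$.
In a successful run the probes add up to $\tau$.
Hence $\sum f\geq\tau$, and~\eqref{eq:score} gives $|RS|\leq m$.

\emph{Cost.}
The same three variables hold $(d,i,u)$ and $(s,u,v)$ in turn.
The conversion is given by
\[
  s=(i-\alpha_2u-\alpha_3)/\alpha_1,\qquad v=(d+i-\alpha_5u-\alpha_6)/\alpha_4 .
\]
It is carried out in place, by first adding $i$ to $d$ and then loading and applying
one coefficient at a time.
After the probes it is undone in the same way.
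Handling one coefficient costs $O(pb)=O(W)$, and no coefficient is kept during a probe.
The total cost is thus $O(p^3\cdot pL\cdot W)$.

\emph{Existence of a successful run.}
Take $m=|RS|$.
Then $\tau=\sum f$ lies between $0$ and $2p^3$, so suitable $\tau_0,\tau_1,\tau_2$ exist.
If the six coefficients are uniformly random,
then each of $\eta_1,\eta_2,\eta_3$ is a uniformly random affine map.
Since $3/8+2/p<1$, Lemma~\ref{lem:balance} provides coefficients with $\alpha_1\alpha_4\neq0$
for which $\eta_1$ is balanced on $R$, $\eta_2$ on $S$,
and $\eta_3$ on the set of leading triples.
We show that with these coefficients the counter of a faithful run stays in its range.

Consider the start of row $(d,i)$, and let $\theta=d+i/p$.
Each round meets every pair $(s,u)$ once and every pair $(u,v)$ once.
The first $i$ rows of round $d$ meet the pairs $(s,u)$ with $\eta_1(s,u)<i$,
and the pairs $(u,v)$ with $\eta_2(u,v)\in\{d,\dots,d+i-1\}$ modulo $p$.
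So, over the triples visited so far, the sum of the bits $x$ is within $\Delta$ of $\theta|R|$,
and the sum of the bits $y$ is within $2\Delta$ of $\theta|S|$.
The number of leading triples visited lies between the number with $\eta_3<d$
and the number with $\eta_3<d+1$.
As $m/p\leq p$, it is within $\Delta+p$ of $\theta m/p$.
The sum of the scores so far is therefore within $4\Delta+p$ of $\theta\tau/p$.

The amount subtracted so far is $\theta p\tau_2+d\tau_1$.
It differs from $\theta\tau/p$ by $(i\tau_1+\theta\tau_0)/p<2p$.
Hence $|c|\leq4\Delta+3p$ at the start of each row.
During the row and the subtractions that follow it,
at most $2p$ is added and at most $4p$ is subtracted.
So the counter stays in its range, and it ends at $\sum f-\tau=0$.
\end{proof}

\subsubsection{Transitive closures}

We could count $G^*$ by repeated squaring,
but the walkers for the intermediate powers would need step counters of range about $p$.
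Instead, we square only a few times and then pass to a smaller set of vertices.
The decrease of the factor $p^4$ more than pays for the step counter.
Let $\lambda$ be the least power of two with $\lambda\geq20L^2$, and let $\kappa=60L\lambda$.

\begin{lemma}
\label{lem:sample}
If $p>\lambda$, then there are maps
$\psi_0,\dots,\psi_{\kappa-1}\colon[\lceil p/\lambda\rceil]\to[p]$
such that every $\lambda$-element subset of $[p]$ meets the images of at least half of them.
\end{lemma}

\begin{proof}
Choose the maps uniformly and independently.
One map misses a given $\lambda$-element set with probability at most
$(1-\lambda/p)^{p/\lambda}\leq1/e$.
By Hoeffding's inequality, more than half of the maps miss it with probability at most
$\exp(-2\kappa(1/2-1/e)^2)\leq e^{-\kappa/30}=e^{-2L\lambda}$.
There are at most $p^\lambda\leq2^{2L\lambda}$ such sets,
so some choice works for all of them.
\end{proof}

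For each prime $p$ concerned, one such family is built into the program.

\begin{lemma}
\label{lem:closure}
Let $G\subseteq[p]^2$ be a reflexive counted relation with a walker of cost at most $W$,
where $W\geq pb^2$.
Then $G^*$ can be counted at cost $O(p^4L^4W)$, using $O(L^2)$ fields.
\end{lemma}

\begin{proof}
The routine is defined by recursion on $p$.
It first counts $G^2,G^4,\dots,G^\lambda$ by Lemma~\ref{lem:product}.
If $p\leq\lambda$, then $G^\lambda=G^*$ and we are done.

Otherwise, let $k=\lceil p/\lambda\rceil$ and $r=4L+1$.
By Bertrand's postulate there is a prime $p'$ with $rk\leq p'\leq2rk$.
It satisfies $5\leq p'\leq4rp/\lambda\leq p/L$.
We use $r$ fields holding indices $\gamma_0,\dots,\gamma_{r-1}$,
which are checked to lie in $[\kappa]$.
They define a map $\varphi\colon[p']\to[p]$ by
\[
  \varphi(x)=\psi_{\gamma_j}(x\bmod k),\qquad\text{where }j=\lfloor x/k\rfloor\bmod r .
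\]
The image of $\varphi$ is the union of the images of the $r$ selected maps.
Let $\Phi=\{(x,\varphi(x)):x\in[p']\}\subseteq[p]^2$.
Both $\Phi$ and $\Phi^{-1}$ have size $p'$,
so they are counted by comparing a field with a constant, as is $\Id$.
Their walkers compute or guess $j$, load $\gamma_j$, and update $z$.
This costs $O(pr\kappa b)=O(W)$.

The routine now counts the relation
\[
  H=\Phi G^\lambda\Phi^{-1}=\{(x,y)\in[p']^2:(\varphi(x),\varphi(y))\in G^\lambda\}.
\]
It is reflexive on $[p']$ and has a walker of cost $O(\lambda W)$.
Its closure $H^*$ on $[p']$ is counted recursively.
With $O(1)$ further uses of Lemma~\ref{lem:product}, the routine counts
\[
  U=G^\lambda\,(\Id\cup\Phi^{-1}H^*\Phi)\,G^\lambda
\]
and $UG$, and it checks that $|UG|=|U|$.
The designated field is the one that holds $|U|$.

For every choice of the indices we have $\Id\subseteq U\subseteq G^*$ and $U\subseteq UG$.
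If the last check succeeds, then $UG=U$, and hence $U=G^*$.
So a successful run implies that the designated field is correct.

Conversely, we show that some choice of the indices gives $U=G^*$.
View $G$ as a directed graph.
For each ordered pair of vertices at distance exactly $\lambda$, fix a shortest path,
and consider the set of its $\lambda$ vertices other than the first.
This gives at most $p^2\leq2^{4L}$ sets.
By Lemma~\ref{lem:sample} and averaging, for any subfamily of these sets,
the image of some map $\psi_\gamma$ meets at least half of its members.
Hence $r$ successive choices produce a map $\varphi$ whose image meets all the sets.

Let $(x,y)\in G^*$.
If the distance from $x$ to $y$ is at least $\lambda$,
take the vertex $y'$ at distance $\lambda$ from $x$ on a shortest path to $y$.
The set fixed for $(x,y')$ contains a vertex $x_1$ in the image of $\varphi$.
This vertex is at distance at most $\lambda$ from $x$,
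and it is strictly closer to $y$ than $x$ is.
Repeating the argument from $x_1$, we obtain a sequence $x,x_1,\dots,x_t,y$ with $t\geq0$,
whose consecutive pairs lie in $G^\lambda$ and whose inner terms lie in the image of $\varphi$.
Thus $(x,y)\in U$.
With these indices $U=G^*=UG$, and the remaining fields can be filled so that all checks succeed.

Finally, we bound the cost.
Apart from the recursive call, Lemma~\ref{lem:product} is used $O(\log\lambda)$ times,
with walkers of cost $O(\lambda W)=O(L^2W)$.
This costs $O(p^4L^4W)$ and takes $O(L)$ fields, the indices included.
No variable is kept during the recursive call, so its cost is simply added.
It has parameters $p'\leq p/L$ and $W'=O(L^2W)$, where we may take $W'\geq W$.
Since $n$ is large, $p'^4W'\leq p^4W/2$.
The costs thus form a geometric series with sum $O(p^4L^4W)$.
The recursion has depth $O(L)$, so $O(L^2)$ fields are used in total.
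\end{proof}

\subsection{The automaton $\B$ for long inputs}
\label{sec:long}

We now describe a 2NFA $\B$ over $\Sigma\times\{0,1\}$.
It first checks that the input length $\ell$ is at least $b$.

\subsubsection{Dividing the tape}

For $0\leq k<\lfloor\ell/b\rfloor$, record number $k$ is the annotation
of positions $kb+1,\dots,(k+1)b$.
These positions form \emph{segment} number $k$, with two adjustments:
position $0$ is added to the first segment,
and all remaining positions up to $\ell+1$ are added to the last one.
Each segment thus has between $b$ and $2b+1$ positions.

For $0\leq j\leq L$, an \emph{interval of level $j$} is the union of all segments
that share a given value of $\lfloor k/2^j\rfloor$.
An interval of level $j\geq1$ consists of one or two intervals of level $j-1$,
its \emph{children}.
The home of an interval is the first cell of its first record.

Record number $k$ is made of three parts:
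\begin{itemize}
\item for each level $j$, a flag telling whether $2^j$ divides $k$;
\item for each level $j$, an area of $O(L^2)$ fields,
  used when the record is the first one of an interval of level $j$;
\item two \emph{boundary bits}.
\end{itemize}
This takes $O(L^4)$ bits, which fit into the record since $n$ is large.
The automaton checks the flags in one sweep, with $\Ot(n)$ states.
Afterwards it keeps its position modulo $b$.
By a detour of $O(b)$ cells, it can then tell whether the current cell is the first position,
the last position, or the home of an interval of a given level.
Moving between such cells therefore multiplies costs by only $\Ot(1)$,
however long the interval is.

\subsubsection{Counting the connections inside an interval}

The \emph{ports} of an interval $I$ are the $2n$ configurations at its first and last positions.
Let $R_I$ be the set of pairs of ports joined by a possibly empty path of $\A$
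that stays inside $I$.

\begin{lemma}
\label{lem:intervals}
With $\Ot(n^5)$ states, $\B$ can count the relations $R_I$ for all intervals $I$,
each in the area of its interval.
\end{lemma}

\begin{proof}
The automaton makes one sweep for each level, from $0$ to $L$,
and runs the same routine on all intervals of that level.
It is thus enough to count one relation $R_I$ at cost $\Ot(n^5)$,
assuming that the relations of the children of $I$ are counted.
If $I$ has a single child, this is a comparison of two fields.

Otherwise, we define a graph on a set of configurations.
At level $0$, its vertices are all configurations in $I$,
and its edges are the transitions between them.
If $I$ has two children $I'$ and $I''$, its vertices are the $4n$ ports of the children.
Its edges are then the pairs of $R_{I'}$, the pairs of $R_{I''}$,
and the transitions that cross from one child to the other.
In both cases, two ports of $I$ are related by $R_I$ exactly when a path of this graph
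joins them.
In the second case, this follows by cutting a path of $\A$ at the crossing transitions.

Fix a prime $p$ with $n(2b+1)\leq p\leq2n(2b+1)$; note that $p\leq n^2$.
We name the vertices by elements of $[p]$.
A name encodes a state, together with an offset in the segment at level $0$,
or with one of the four end positions of the children at higher levels.
Let $G_I\subseteq[p]^2$ be the resulting edge relation, with all loops added.

At level $0$, the size of $G_I$ is $p$ plus the number of transitions inside $I$.
At higher levels, it is $|R_{I'}|+|R_{I''}|+p-4n$ plus the number of crossing transitions.
In either case, $\B$ computes this size in a variable of range $O(p^2)$
and compares it with a field.
So $G_I$ is counted.

A walker for $G_I$ either leaves $z$ unchanged, or moves to the position named by $z$.
From there it simulates one transition of the kind allowed in the graph,
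or a path inside a child that ends at a port of this child.
It then puts the name of the configuration reached into $z$ and returns home.
Besides one state of $\A$, it stores only data of polylogarithmic range.
Its cost is therefore at most some $W=\Ot(n)$, which we may take to be at least $pb^2$.

By Lemma~\ref{lem:closure}, $G_I^*$ can be counted at cost $O(p^4L^4W)=\Ot(n^5)$.
Let $\Pi$ be the identity relation on the names of the ports of $I$.
It has size $2n$, and both $\Pi$ and $G_I^*$ have walkers of cost $O(W)$.
Up to naming, $R_I=\Pi\,G_I^*\,\Pi$,
so two uses of Lemma~\ref{lem:product} complete the proof.
\end{proof}

\subsubsection{Certifying rejection}

We call the intervals of level $L$ \emph{blocks}.
A port of a block is \emph{inner} if its position is neither $0$ nor $\ell+1$.
The boundary bits describe a set $Z$ of inner ports, as follows.
Every block $I$ except the last has $2^L\geq n$ records.
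For $q\in[n]$, the two boundary bits of the $q$-th record of $I$ concern the ports
with state $q$ at the last position of $I$ and at the first position of the next block.
They tell whether these two ports belong to $Z$.
A caller that holds a port of the current block, or an adjacent port,
can thus look up its membership in $Z$ at cost $\Ot(n)$.

A port is a \emph{source} if it is the initial configuration or belongs to $Z$.
It is \emph{forbidden} if it is the accepting configuration or an inner port outside $Z$.
After the sweeps of Lemma~\ref{lem:intervals}, the automaton $\B$ verifies two conditions,
and then accepts.
\begin{description}
\item[(C1)] No transition between two blocks leads from a port in $Z$ to a port outside $Z$.
\item[(C2)] For no block $I$ does $R_I$ contain a \emph{bad} pair,
  that is, a pair $(x,y)$ in which $x$ is a source and $y$ is forbidden.
\end{description}

\begin{proposition}
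\label{prop:long}
The long words rejected by $\A$ are recognized by a 2NFA+cg
with two annotation symbols and $\Ot(n^5)$ states.
\end{proposition}

\begin{proof}
Condition (C1) is checked at each boundary by a loop over pairs of ports, at cost $\Ot(n^3)$.
For (C2), the automaton loads the verified value $|R_I|$ into a counter.
It subtracts a probe of $(x,y)\in R_I$ for each pair of ports that is not bad,
and requires the result to be $0$.
This can succeed exactly when $R_I$ contains no bad pair.
The pair and the counter each have range $O(n^2)$.
A lookup in $Z$ costs $\Ot(n)$, and so does a witness, which simulates $\A$ inside $I$.
Together with Lemma~\ref{lem:intervals}, this shows that $\B$ has $\Ot(n^5)$ states.

Suppose that $\A$ rejects a long word.
Set the flags correctly, and fill the areas level by level so that the counting succeeds.
Let $Z$ be the set of inner ports reachable from the initial configuration.
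Then (C1) holds.
All sources are reachable and no forbidden port is, so (C2) holds as well.
Hence $\B$ accepts this annotated word.

Conversely, suppose that $\B$ accepts some annotation of a word.
Then the word is long, all counted sizes are correct, and (C1) and (C2) hold.
Assume that $\A$ has an accepting path, and cut it at the transitions between blocks.
Each piece joins two ports of one block, and the first piece starts at a source.
By (C2), a piece that starts at a source ends at a port that is not forbidden.
If the piece is not the last one, this port is inner, so it belongs to $Z$.
By (C1), the next piece then starts at a source too.
It follows that the last piece does not end at a forbidden port.
This is a contradiction, since it ends at the accepting configuration.
\end{proof}

An initial choice between the machines of Propositions~\ref{prop:short} and~\ref{prop:long}
recognizes the complement of $\Lang(\A)$.
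Adding $\A$ itself, as explained in Section~\ref{sec:prelim}, we obtain the main result.

\begin{theorem}
\label{thm:main}
For every $n$-state 2NFA over an alphabet $\Sigma$,
there is an equivalent self-verifying 2NFA+cg with two annotation symbols and
\[
  \Ot\bigl(\min\{\,n^{5.5}\log^2(2|\Sigma|),\ n^6\,\}\bigr)
\]
states.
The same bound holds for an equivalent self-verifying 1-LA
with work alphabet $\Sigma\cup(\Sigma\times\{0,1\})$.
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

With one guessed bit per cell, 2NFAs over a fixed alphabet can be complemented
with $\Ot(n^{5.5})$ states, and arbitrary 2NFAs with $\Ot(n^6)$ states.
The optimal exponent remains unknown, and the only lower bound we have is linear.
Indeed, by~\cite{Kap05} and a projection,
an $m$-state 2NFA+cg has an equivalent 1NFA with $2^{O(m)}$ states,
while a 1NFA for the complement of an $n$-state 1NFA may need $2^n$ states~\cite{Jir05}.

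The part of our exponents above $5$ is due entirely to inputs of length less than
$\lceil\log n\rceil^5$, on which we do not use the annotation.
A better bound in Proposition~\ref{prop:short} would therefore carry over to
Theorem~\ref{thm:main}, down to $\Ot(n^5)$.
The hubs of that proposition and the maps of Lemma~\ref{lem:sample}
come from probabilistic arguments, and it would be useful to construct them efficiently.
Finally, our machines remain nondeterministic after the annotation phase.
They do not answer the question of~\cite{GPT26} whether polynomial size is possible
when the common guess is the only source of nondeterminism.

\begin{thebibliography}{99}

\bibitem{GMP07}
V.~Geffert, C.~Mereghetti, and G.~Pighizzini.
Complementing two-way finite automata.
\emph{Information and Computation}, 205(8):1173--1187, 2007.

\bibitem{GPPP21}
B.~Guillon, G.~Pighizzini, L.~Prigioniero, and D.~Pr\r{u}\v{s}a.
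Converting nondeterministic two-way automata into small deterministic linear-time machines.
arXiv:2103.05485, 2021.

\bibitem{GP19}
B.~Guillon and L.~Prigioniero.
Linear-time limited automata.
\emph{Theoretical Computer Science}, 798:95--108, 2019.

\bibitem{GPT26}
B.~Guillon, L.~Prigioniero, and J.~Taheri.
Polynomial complementation of nondeterministic two-way finite automata by 1-limited automata.
In \emph{STACS 2026}, LIPIcs 364, pages 48:1--48:18, 2026.
Bounds are quoted from the version arXiv:2507.11209.

\bibitem{Imm88}
N.~Immerman.
Nondeterministic space is closed under complementation.
\emph{SIAM Journal on Computing}, 17(5):935--938, 1988.

\bibitem{Jir05}
G.~Jir\'askov\'a.
State complexity of some operations on binary regular languages.
\emph{Theoretical Computer Science}, 330(2):287--298, 2005.

\bibitem{Kap05}
C.~Kapoutsis.
Removing bidirectionality from nondeterministic finite automata.
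In \emph{MFCS 2005}, LNCS 3618, pages 544--555, 2005.

\bibitem{NT95}
N.~Nisan and A.~Ta-Shma.
Symmetric logspace is closed under complement.
In \emph{STOC 1995}, pages 140--146, 1995.

\bibitem{OAI26}
OpenAI.
An exponential state lower bound for two-way nondeterministic complementation.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PP14}
G.~Pighizzini and A.~Pisoni.
Limited automata and regular languages.
\emph{International Journal of Foundations of Computer Science}, 25(7):897--916, 2014.

\bibitem{SS78}
W.~J. Sakoda and M.~Sipser.
Nondeterminism and the size of two way finite automata.
In \emph{STOC 1978}, pages 275--286, 1978.

\bibitem{Sze88}
R.~Szelepcs\'enyi.
The method of forced enumeration for nondeterministic automata.
\emph{Acta Informatica}, 26(3):279--284, 1988.

\bibitem{UY91}
J.~D. Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms.
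\emph{SIAM Journal on Computing}, 20(1):100--125, 1991.

\bibitem{Var89}
M.~Y. Vardi.
A note on the reduction of two-way automata to one-way automata.
\emph{Information Processing Letters}, 30(5):261--264, 1989.

\bibitem{War62}
S.~Warshall.
A theorem on Boolean matrices.
\emph{Journal of the ACM}, 9(1):11--12, 1962.

\bibitem{Zwi02}
U.~Zwick.
All pairs shortest paths using bridging sets and rectangular matrix multiplication.
\emph{Journal of the ACM}, 49(3):289--317, 2002.

\end{thebibliography}
\end{document}
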